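\documentclass[a4paper, 11pt]{amsart}

\usepackage{amssymb, amsmath, amsthm, amscd}
\usepackage{mathrsfs}

\def\phi{\varphi}
\newcommand{\lra}{\longrightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\op}{\mathrm{op}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\DR}{\mathscr{D}_R}
\newcommand{\Cl}{\mathcal{C}\ell}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\T}{T}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\title[Clifford algebras and quotient ring spectra]
{A short proof of the Clifford algebra theorem for quotient ring spectra}
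\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jeanneret and W\"uthrich proved that the homology of a regular quotient of an even
$E_\infty$-ring spectrum $R$ is a Clifford algebra. We derive their theorem directly from
long exact sequences and the symmetry of the smash product. The proof needs no obstruction
theory and no spectral sequence, and it removes the hypothesis that $R_*$ is a domain.
\end{abstract}

\maketitle

\section{Introduction}

Many familiar spectra, among them the Morava $K$-theories, are obtained from an even
$E_\infty$-ring spectrum $R$ by killing a regular sequence in $R_*$. The resulting quotients
$F=R/I$ live in the derived category $\DR$ of \cite{ekmm}. Strickland \cite{strickland}
constructed associative products on them. In general there are many such products, and
there may be no commutative one.

This raises the question of how the homology algebra $k_*^R(F)=\pi_*(k\wedge_R F)$ depends
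on the products, where $k$ is a second quotient ring of $R$ with a unital map
$\pi\colon F\to k$. Special cases were treated for instance in \cite{angeltveit} and
\cite{bl}. Jeanneret and W\"uthrich gave the general answer in \cite{jw} and used it in
\cite{jw2} to classify the products on $F$. They call $(F,k,\pi)$ an admissible pair, and
they attach to it a \emph{characteristic homomorphism}
\[
\phi\colon k_*\otimes_{F_*} I/I^2[1]\lra k_*^R(F)
\]
together with a quadratic form $q$ on its source. This article gives a short proof of their
main result \cite[Theorem 3.1]{jw}:

\begin{thm*}
Let $(F=R/I,k,\pi)$ be an admissible pair. Then $\phi$ extends to a natural map of
$k_*$-algebras
\[
\Phi\colon \Cl(k_*\otimes_{F_*} I/I^2[1],q)\lra k_*^R(F),
\]
which is bijective whenever $I$ is generated by a regular sequence.
\end{thm*}

The products on $F$ and $k$ are arbitrary, $\pi$ need not be multiplicative, and the sequence
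may be infinite. Unlike \cite{jw}, we do not assume that $R_*$ is a domain.

The main point is that the square of $\phi(\bar x)$ is a scalar for every $x\in I$. Our
argument imitates a classical identity in differential graded algebras: if $v$ is odd and
$dv=x$ is central, then $d(v^2)=xv-vx=0$. We kill $x$ by attaching odd cells to $R$. This
gives a module $C$, a map $C\to F$ and a class $v\in\pi_*(C,R)$ with boundary $x$. The square
of $v$ is an even class in $\pi_*(F,C)$. Its boundary in $\pi_*(C,R)$ vanishes by symmetry, and
then the class itself vanishes because $\pi_*(F,R)$ is odd. Hence $\phi(\bar x)^2$ comes from
the even homology of $C$, which consists of scalars.

Two other approaches are in the literature. The proof in \cite{jw} uses Strickland's
classification of products on $R/x$ and his obstruction to multiplicativity
\cite[Propositions 3.1 and 3.15]{strickland} to turn $R/x\to F$ into a ring map. For
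bijectivity it invokes the freeness of $I/I^2$ and the basis theorem for Clifford algebras.
None of these results is needed here. Moreover, the reduction to $R/x$ handles one
homogeneous element at a time, whereas our argument also yields the relations between
generators of different degrees (see Example \ref{mixed}).

The second approach is through the multiplicative K\"unneth spectral sequence, see
\cite[Proposition 1.2]{bl}, \cite[\S 3]{angeltveit} and \cite[Remark 3.6]{jw}. Its
multiplicativity is a substantial input. An argument due to Mandell is sketched in
\cite[Lemma 1.3]{bl}; Tilson \cite{tilson} objects to that sketch and gives a proof for
$R$-algebras. Both lift the product to a filtration realizing a free resolution. The map of
pairs with which we square $v$ is a small piece of such a lift. Our observation is that this
piece exists for parity reasons and already gives the Clifford relations, so that resolutions
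and $\Tor$-algebras can be dispensed with. For the additive structure we use the standard
description of $F$ as a smash product of the $R/x_i$, as in \cite[Chapter V]{ekmm},
\cite[\S 3]{bl} and \cite[\S\S 2.1, 3.2]{jw}, and we include its short proof.

\smallskip

The article is arranged as follows. Section \ref{form} contains the definitions of $\phi$ and
$q$. The theorem is proved in Section \ref{homology}. Two examples in Section \ref{examples}
illustrate its statement.

\subsection{Notation and conventions}\label{notation}
We fix an $E_\infty$-ring spectrum $R$ with $R_\odd=0$. Modules are $R$-module spectra,
$\wedge$ stands for $\wedge_R$, and a sphere is a module $\Sigma^nR$. An $R$-ring is a monoid
$(F,\mu_F,\eta_F)$ in $\DR$. A map between modules equipped with unit maps from $R$ is
\emph{unital} if it preserves these in $\DR$. Elements of graded groups need not be
homogeneous. An element is \emph{odd} or \emph{even} if all its homogeneous components are.

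Cofibres and pushouts are homotopy cofibres and homotopy pushouts, formed in the symmetric
monoidal stable $\infty$-category underlying $\DR$ \cite[\S 7.1]{lurie}. Any map $A\to M$ is
regarded as a pair $(M,A)$, with cofibre $M/A$. A map of pairs is a square together with a
homotopy making it commute. We put $\pi_*(M,A)=\pi_*(M/A)$, similarly for homology, and use
the long exact sequences of pairs and triples. For homotopy classes $u$ and $v$ of degrees
$s$ and $t$, the switch map $\tau$ satisfies $\tau_*(u\wedge v)=(-1)^{st}\,v\wedge u$. By
bilinearity,
\begin{equation}\label{sign}
\tau_*(v\wedge v)=-\,v\wedge v\qquad\text{for every odd } v\in\pi_*(M).
\end{equation}

For an $R$-ring $k$, we write $k_*^R(M)=\pi_*(k\wedge M)$. The unit and the product of $k$
induce the Hurewicz map and the external product
\[
h\colon \pi_*(M)\lra k_*^R(M),\qquad
\times\colon k_*^R(M)\otimes_{R_*}k_*^R(N)\lra k_*^R(M\wedge N).
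\]
Both are natural and $R_*$-linear, and $h(u)\times h(v)=h(u\wedge v)$. If $F$ is a second
$R$-ring, the product of $k_*^R(F)$ is $a\cdot a'=(\mu_F)_*(a\times a')$. None of this requires
$k$ or $F$ to be commutative.

\section{The characteristic homomorphism and its quadratic form}\label{form}

The notions in this section are those of \cite[\S 2]{jw}, expressed by means of relative
homotopy groups.

\subsection{Quotient rings and admissible pairs}

\begin{defn}
An $R$-ring $F$ is a \emph{quotient ring} if $R_*\to F_*$ is onto. We then write $F=R/I$, where
$I$ is the kernel. It is \emph{regular} if $I$ is generated by a finite or infinite sequence of
homogeneous elements $x_1,x_2,\ldots$ such that each $x_n$ acts injectively on
$R_*/(x_1,\ldots,x_{n-1})$.
\end{defn}

\begin{defn}
Two quotient rings $F$, $k$ and a unital map of modules $\pi\colon F\to k$ form an
\emph{admissible pair} $(F,k,\pi)$. A morphism $(F,k,\pi)\to(G,l,\pi')$ consists of $R$-ring
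maps $f\colon F\to G$ and $g\colon k\to l$ with $\pi'f=g\pi$.
\end{defn}

We fix an admissible pair $(F=R/I,k,\pi)$. The rings $F_*$ and $k_*$ are even, and $R_*$ acts
on $k_*^R(M)$ through its quotient $k_*$. With $[1]$ denoting the shift which raises degrees by
one, we put
\[
V=k_*\otimes_{F_*}I/I^2[1]=k_*\otimes_{R_*}I[1].
\]
Every element of $V$ has the form $\bar x=1\otimes x[1]$ for some $x\in I$.

\subsection{The characteristic homomorphism}
As $R_*\to F_*$ is onto, the boundary map is an isomorphism
\begin{equation}\label{relative}
\partial\colon\pi_*(F,R)\xra{\ \cong\ } I[1].
\qquad\text{In particular, }\ \pi_\ev(F,R)=0.
\end{equation}

Let $M$ be a module with a unit $R\to M$ and a unital map $j\colon M\to F$. Then
$\mu_k(1\wedge\pi j)$ is a retraction of $k\to k\wedge M$, so the sequence
\begin{equation}\label{ses}
0\lra k_*\lra k_*^R(M)\lra k_*^R(M,R)\lra 0
\end{equation}
is exact. Because $k_*$ is even, each odd $v\in\pi_*(M,R)$ determines a unique odd class
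$\tilde v\in k_*^R(M)$ which maps to $h(v)$. The assignment $v\mapsto\tilde v$ is
$R_*$-linear.

\begin{defn}
The \emph{characteristic homomorphism} is the $k_*$-linear map $\phi\colon V\to k_*^R(F)$ with
$\phi(\bar x)=\tilde v$, where $v\in\pi_*(F,R)$ is the class with $\partial v=x$.
\end{defn}

This is the map of \cite[\S\S 2.3, 2.4]{jw}. There $F/R$ is written $\Sigma I$, and $h(v)$ is
lifted by a section of \eqref{ses}, which in odd degrees is unique. Uniqueness of lifts also
shows that for any $j\colon M\to F$ as above,
\begin{equation}\label{compute}
j_*(\tilde v)=\phi(\bar x)\qquad\text{if $v\in\pi_*(M,R)$ is odd and $\partial v=x$.}
\end{equation}

\subsection{The characteristic forms}\label{forms}
Let $\psi=\mu_k(1\wedge\pi)\colon k\wedge F\to k$. Then $\psi_*(c\cdot 1)=c$ for $c\in k_*$.

\begin{defn}
The \emph{characteristic bilinear form} and \emph{quadratic form} on $V$ are
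\[
b(\bar x,\bar y)=\psi_*\bigl(\phi(\bar x)\cdot\phi(\bar y)\bigr),\qquad
q(\bar x)=b(\bar x,\bar x).
\]
\end{defn}

These constructions are natural. Indeed, let $(f,g)$ be a morphism to $(G,l,\pi')$, and mark
the data of the target by primes. Uniqueness of lifts gives
$(g\wedge f)_*\phi(\bar x)=\phi'(\bar x)$ for $x\in I$. Since $(g\wedge f)_*$ is a ring
homomorphism and $\psi'(g\wedge f)=g\psi$, it follows that $q'(\bar x)=g_*q(\bar x)$.

\section{The homology algebra}\label{homology}

\subsection{The main result and a consequence}
The Clifford algebra of $(V,q)$ is the quotient
\[
\Cl(V,q)=\T(V)/\bigl(z\otimes z-q(z)\cdot 1;\ z\in V\bigr)
\]
of the tensor algebra over $k_*$. Equivalently, it is the graded algebra defined by the
relations
\begin{equation}\label{relations}
z^2=q(z),\qquad zz'+z'z=b(z,z')+b(z',z)
\end{equation}
for homogeneous $z,z'\in V$.

\begin{thm}\label{main}
Let $R$ be an even $E_\infty$-ring spectrum and $(F=R/I,k,\pi)$ an admissible pair. Then
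$\phi$ extends uniquely to a homomorphism of $k_*$-algebras
\[
\Phi\colon\Cl(V,q)\lra k_*^R(F).
\]
It is natural in the admissible pair, and it is an isomorphism if $F$ is regular.
\end{thm}

Before the proof, we note how the theorem gives the known exterior algebra description for
the opposite product. The argument is that of \cite[\S 3]{angeltveit} and \cite[\S 2.4]{jw}.

\begin{cor}
If $F=R/I$ is a regular quotient ring, then $F_*^R(F^\op)\cong\Lambda(I/I^2[1])$ as
$F_*$-algebras.
\end{cor}

\begin{proof}
Apply the theorem to $(F^\op,F,1_F)$. The algebra $\pi_*(F\wedge F^\op)$ acts on $F_*$ by
two-sided multiplication, and odd elements act trivially because $F_*$ is even. Letting
$\phi(z)^2=q(z)\cdot1$ act on $1\in F_*$ gives $q(z)=0$.
\end{proof}

\subsection{The Clifford relation}

\begin{prop}\label{square}
For every $x\in I$, homogeneous or not, $\phi(\bar x)^2=q(\bar x)\cdot 1$.
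\end{prop}

\begin{proof}
Form $C$ by attaching one cell to $R$ along each homogeneous component of $x$. Then $C/R$ is a
finite wedge of odd spheres, there is an odd class $v\in\pi_*(C,R)$ with $\partial v=x$, and
$\eta_F$ extends to a map $j\colon C\to F$. Put $m=\mu_F(j\wedge j)\colon C\wedge C\to F$. By
\eqref{compute},
\[
\phi(\bar x)^2=m_*(\tilde v\times\tilde v).
\]

Let $Y=(C\wedge R)\cup_{R\wedge R}(R\wedge C)=C\cup_RC$, with its canonical map to $C\wedge C$
and its fold map $\nabla\colon Y\to C$. We have
\[
(C\wedge C)/Y=C/R\wedge C/R,\qquad Y/R=C/R\vee C/R.
\]
The maps $m|_Y$ and $j\nabla$ agree on $R$, so their difference factors through $Y/R$. It is
therefore zero, as $F_\odd=0$. After a choice of homotopy, $m$ and $\nabla$ form a map of pairs
$(C\wedge C,Y)\to(F,C)$. Since $\nabla$ is a map under $R$, we obtain a commutative diagram
\[
\begin{CD}
@. \pi_\ev(C\wedge C,Y) @>{(\partial_1,\partial_2)}>> \pi_\odd(C,R)\oplus\pi_\odd(C,R)\\
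@. @VV{m_*}V @VV{\nabla_*\,=\,\text{sum}}V\\
0=\pi_\ev(F,R) @>>> \pi_\ev(F,C) @>>> \pi_\odd(C,R).
\end{CD}
\]
The top map is the boundary of the triple $(C\wedge C,Y,R)$. The bottom row belongs to the
exact sequence of the triple $(F,C,R)$, and its first term vanishes by \eqref{relative}.

The switch map acts on $(C\wedge C,Y,R)$ and interchanges the two summands of $Y/R$. Hence
$\partial_2=\partial_1\tau_*$, and \eqref{sign} gives $(\partial_1+\partial_2)(v\wedge v)=0$. The
diagram now shows that
\[
m_*(v\wedge v)=0\quad\text{in }\pi_*(F,C).
\]

The image of $\tilde v\times\tilde v$ in $k_*^R(C\wedge C,Y)$ is
$h(v)\times h(v)=h(v\wedge v)$. So the image of $\phi(\bar x)^2$ in $k_*^R(F,C)$ is
$h(m_*(v\wedge v))=0$, and $\phi(\bar x)^2$ comes from $k_\ev^R(C)$. But
$k_\ev^R(C)=k_*\cdot1$, because $C/R$ is a wedge of odd spheres and $k_*$ is even. Thus
$\phi(\bar x)^2=c\cdot 1$ for some $c\in k_*$. Applying $\psi_*$ gives $c=q(\bar x)$.
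\end{proof}

\subsection{A basis in the regular case}

\begin{prop}\label{basis}
Let $x_1,x_2,\ldots$ be a regular sequence generating $I$, and put $a_i=\phi(\bar x_i)$. The
monomials $a_{i_1}\cdots a_{i_r}$ with $r\geq0$ and $i_1<\cdots<i_r$ form a $k_*$-basis of
$k_*^R(F)$.
\end{prop}

\begin{proof}
Let $C_n$ be the cofibre of $x_n\colon\Sigma^{|x_n|}R\to R$. Let $v_n\in\pi_*(C_n,R)$ be the
class of the sphere $C_n/R$, oriented so that $\partial v_n=x_n$, and choose a unital map
$j_n\colon C_n\to F$. Define modules $K_n$ and unital maps $f_n\colon K_n\to F$ by
\[
K_0=R,\quad f_0=\eta_F,\qquad K_n=K_{n-1}\wedge C_n,\quad f_n=\mu_F(f_{n-1}\wedge j_n).
\]
There are cofibre sequences
\begin{equation}\label{koszul}
\Sigma^{|x_n|}K_{n-1}\xra{\ x_n\ }K_{n-1}\lra K_n\lra K_{n-1}\wedge (C_n/R),
\end{equation}
and $f_n$ restricts to $f_{n-1}$. By regularity and induction, the unit induces
$R_*/(x_1,\ldots,x_n)\cong\pi_*(K_n)$. Any map $\hocolim_nK_n\to F$ extending the $f_n$ is
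therefore an equivalence, and the $f_n$ induce
\[
\colim_n k_*^R(K_n)\cong k_*^R(F).
\]
For a finite sequence, the colimit is just the last term.

In homology, the last map of \eqref{koszul} sends $u\times\tilde v_n$ to $u\times h(v_n)$, and
$u\mapsto u\times h(v_n)$ is the suspension isomorphism. So the long exact sequence splits, and
\[
k_*^R(K_{n-1})\oplus k_*^R(K_{n-1})\lra k_*^R(K_n),\qquad
(u,u')\longmapsto u\times1+u'\times\tilde v_n
\]
is an isomorphism. Starting from $1\in k_*^R(K_0)$, this produces nested bases of the
$k_*^R(K_n)$, whose union is a basis of the colimit. By \eqref{compute},
\[
(f_n)_*(u\times1)=(f_{n-1})_*(u),\qquad
(f_n)_*(u\times\tilde v_n)=(f_{n-1})_*(u)\cdot a_n,
\]
so this basis is carried to the stated monomials.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Proposition \ref{square}, the algebra map $\T(V)\to k_*^R(F)$ extending $\phi$ factors
through $\Cl(V,q)$. This defines $\Phi$. As $V$ generates $\Cl(V,q)$, the map $\Phi$ is unique,
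and its naturality follows from that of $\phi$ and $q$ (Section \ref{forms}).

Suppose that $I$ is generated by a regular sequence $x_1,x_2,\ldots$. The $\bar x_i$ span $V$,
so by \eqref{relations} the monomials $\bar x_{i_1}\cdots\bar x_{i_r}$ with $i_1<\cdots<i_r$
span $\Cl(V,q)$. By Proposition \ref{basis}, $\Phi$ sends this spanning family, term by term, to
a basis. Hence $\Phi$ is bijective. \hfill\qed

\section{Examples}\label{examples}

The first example shows why inhomogeneous elements are allowed in Proposition \ref{square}.

\begin{exmp}\label{mixed}
Let $R=ku$, so that $R_*=\Z[u]$ with $|u|=2$, and let $F=k=H\F_p$. Then $I=(p,u)$, and $V$ has
the basis $\bar p,\bar u$ in degrees $1$ and $3$. For degree reasons $q=0$, so $k_*^R(F)$ is
an exterior algebra of dimension $4$. The relations $z^2=q(z)$ for homogeneous $z$ alone would
define the infinite-dimensional algebra
$\F_p\langle\bar p,\bar u\rangle/(\bar p^2,\bar u^2)$. The missing relation is Proposition
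\ref{square} for $x=p+u$.
\end{exmp}

In the second example $R_*$ is not a domain and $F$ is not regular.

\begin{exmp}
Let $R=H(\Z/4)$ and $F=k=H\F_2$. Then $V$ is one-dimensional, concentrated in degree $1$, and
$q=0$. Theorem \ref{main} provides an algebra map
\[
\Phi\colon\Lambda(V)\lra k_*^R(F)=\Tor_*^{\Z/4}(\F_2,\F_2).
\]
The target is non-zero in every degree $\geq0$, so $\Phi$ is not onto. Thus regularity cannot
be omitted from the last assertion of the theorem.
\end{exmp}

\end{document}
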